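\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\ov}{\overline}

\title{A short proof of the Chen--Chv\'atal conjecture for distance-hereditary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n\ge 2$ points has at
least $n$ lines unless one of its lines contains every point. Aboulker and
Kapadia proved this for the metric spaces induced by connected
distance-hereditary graphs. We give a short proof of their theorem that uses
nothing about these graphs beyond their definition. We split the vertex set into
three parts and tell lines apart mostly by how they meet two of the parts.
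\end{abstract}

\section{Introduction}

If $n$ points of the Euclidean plane do not all lie on one line, then at least
$n$ different lines pass through two of them \cite{Erdos}. This statement can be
phrased in terms of distances alone. Following Menger \cite{Menger}, for points
$u,v,w$ of a metric space $(V,d)$ we write
\[
[uvw] \quad\text{if}\quad d(u,v)+d(v,w)=d(u,w);
\]
we allow the three points to coincide. The \emph{line} generated by two distinct
points $u$ and $v$ is
\[
\ov{uv}=\{p\in V : [puv] \text{ or } [upv] \text{ or } [uvp]\},
\]
and it is \emph{universal} if it equals $V$. Chen and Chv\'atal \cite{CC}
suggested that the planar result survives in this generality.

\begin{conjecture}\label{conj}
A metric space on $n\ge 2$ points with no universal line has at least $n$
distinct lines.
\end{conjecture}

To our knowledge the conjecture is still open, even for the shortest-path
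metrics of connected graphs; see \cite{survey} for a survey. It holds when all
nonzero distances are $1$ or $2$ \cite{Chvatal}, and for chordal graphs
\cite{chordal}, locally connected graphs \cite{MPZ} and graphs of diameter three
\cite{MV}.

A graph is \emph{distance-hereditary} if each of its connected induced subgraphs
preserves distances \cite{Howorka}. Our subject is the following theorem of
Aboulker and Kapadia \cite{AK}.

\begin{theorem}\label{main}
Let $G$ be a connected distance-hereditary graph on $n\ge 2$ vertices. Then the
metric space induced by $G$ has a universal line or at least $n$ distinct lines.
\end{theorem}

We know of three earlier proofs. The original one examines cutvertices, twins
and the chords of a cycle in a minimal counterexample. It relies on three
structural results from \cite{BM,Howorka} and on Chv\'atal's theorem
\cite{Chvatal} for distances $1$ and $2$. The other two reach larger classes, at
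a higher cost. Aboulker, Matamala, Rochet and Zamora \cite{AMRZ} prove a stronger
inequality by an induction whose exceptional cases are checked by computer.
Aboulker, Beaudou, Matamala and Zamora \cite{ABMZ} treat graphs with no induced
house and no induced cycle of length at least five, by classifying the short
pairs that generate the same line and then discharging.

The proof given here quotes no earlier result. We partition the vertices into
sets $A$, $S$ and $B$ so that every vertex of $S$ lies between every vertex of
$A$ and every vertex of $B$. The pairs in $A\times B$ generate distinct lines,
which leaves at most $|S|+1$ lines to be found. These come from induction if
every vertex has a neighbour in $S$, and can be written down otherwise.

Several ingredients are borrowed. The partition comes from a maximal connected
non-dominating set, a device familiar from proofs of Dirac's theorem on
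simplicial vertices \cite{Dirac}. The cutvertex argument in
Lemma~\ref{lem:cross} follows Lemmas~1 and~2 of Beaudou et al.\ \cite{chordal}
on chordal graphs, and the idea of obtaining one last line from a triangle is
also theirs. Distinguishing lines by their intersections with a set of twins, or
with a module, is a technique used in \cite{AK,AMRZ}. Our contribution is the
count based on $A$, $S$ and $B$.

\subsection*{Notation and preliminaries}

Graphs are finite and simple, and $d$ denotes distance in the connected graph
$G$ under discussion. We write $G[X]$ for the subgraph induced by $X$. A set $X$
is \emph{dominating} if every vertex outside $X$ has a neighbour in $X$. Two
facts follow at once from the definitions.

\begin{enumerate}[(L1)]
\item If $u\ne v$ and $d(z,u)=d(z,v)$, then $v\in\ov{zu}$ only if $[uzv]$, that
is, only if $d(u,v)=2d(z,u)$. In particular, the line generated by an edge
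contains no common neighbour of its ends.
\item If $H$ is a connected induced subgraph of a distance-hereditary graph $G$,
then $H$ is distance-hereditary, and the line generated in $H$ by $u$ and $v$ is
the intersection with $V(H)$ of the line they generate in $G$.
\end{enumerate}

\section{The main result}

We need two lemmas. The first provides the partition, and the second provides
the first family of lines.

\begin{lemma}\label{lem:partition}
The vertex set of a connected distance-hereditary graph $G$ that is not complete
can be partitioned into nonempty sets $A$, $S$, $B$ such that
\begin{equation}\label{eq}
d(a,s)=1 \quad\text{and}\quad d(a,b)=d(s,b)+1
\qquad\text{for all } a\in A,\ s\in S,\ b\in B.
\end{equation}
\end{lemma}

\begin{proof}
Some one-vertex set is not dominating, so we can choose a maximal nonempty set
$B$ such that $G[B]$ is connected and $B$ is not dominating. Let $S$ consist of
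the vertices outside $B$ with a neighbour in $B$, and let $A$ consist of the
remaining vertices. Then $A\neq\emptyset$ by the choice of $B$, and
$S\ne\emptyset$ because $G$ is connected.

Take $a\in A$, $s\in S$ and $b\in B$. By maximality $B\cup\{s\}$ is dominating,
so $a$ is adjacent to $s$. Hence $G[B\cup\{a,s\}]$ is connected, and $s$ is the
only neighbour of $a$ in it. The equality $d(a,b)=d(s,b)+1$ holds in this
subgraph, and therefore in $G$.
\end{proof}

We will use three consequences of \eqref{eq} freely. There is no edge between
$A$ and $B$. Any two vertices of $A\cup S$ are at distance at most $2$. The
distance from a given vertex of $B$ is constant on $A$ and constant on $S$.

Call $\ov{ab}$ a \emph{cross line} if $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:cross}
In the setting of Lemma~\ref{lem:partition}, every cross line contains $S$ and
exactly one vertex of $A$. If $G$ has no universal line, then there are $|A||B|$
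distinct cross lines.
\end{lemma}

\begin{proof}
Let $a\in A$ and $b\in B$. By \eqref{eq}, $S\subseteq\ov{ab}$. Any other vertex
$a'$ of $A$ satisfies $d(b,a')=d(b,a)\ge 2\ge d(a,a')$, so $a'\notin\ov{ab}$ by
(L1). This proves the first assertion. Moreover, by \eqref{eq} no neighbour of
$a$ is farther from $b$ than $a$ is, and so
\begin{equation}\label{end}
[tab] \text{ fails whenever } b\in B \text{ and } t\neq a.
\end{equation}

A cross line determines its generator in $A$. So it remains to suppose that
$\ov{ab}=\ov{ac}$ for distinct $b,c\in B$, and to find a universal line. Since
$c\in\ov{ab}$, by \eqref{end} and symmetry we may assume $[abc]$.

Every path from $a$ to $c$ passes through $b$. Otherwise, as $G$ is
distance-hereditary, some shortest path from $a$ to $c$ avoids $b$. The vertex
$t$ of this path with $d(a,t)=d(a,b)$ lies in $\ov{ac}=\ov{ab}$, so $[tab]$ by
(L1), contrary to \eqref{end}.

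Now let $t$ be any vertex. A shortest path from $a$ to $t$ followed by a
shortest path from $t$ to $c$ must visit $b$, so $[abt]$ or $[tbc]$. If $[tbc]$,
then $t\in\ov{bc}$. If $[abt]$, then $t\in\ov{ab}=\ov{ac}$, so $[atc]$ or
$[act]$ by \eqref{end}. Hence
\[
d(t,c)=|d(a,t)-d(a,c)|=|d(b,t)-d(b,c)|,
\]
and again $t\in\ov{bc}$. Thus $\ov{bc}$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails, and let $G$ be a counterexample with $n$ as
small as possible. Then $G$ is not complete, since $K_2$ has a universal line
and $K_n$ has $\binom n2\ge n$ lines for $n\ge3$. Take $A$, $S$, $B$ from
Lemma~\ref{lem:partition}. By Lemma~\ref{lem:cross}, the number of cross lines is
\[
|A||B|\ \ge\ |A|+|B|-1\ =\ n-|S|-1,
\]
so $G$ has at most $|S|$ other lines.

\begin{claim}\label{c1}
For all $a\in A$ and $s\in S$, either $a$ has a neighbour in $A$ or $s$ has a
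neighbour in $S$.
\end{claim}

Otherwise $[ast]$ holds for every $t\in A-\{a\}$ and $[tas]$ holds for every
$t\in S-\{s\}$. As $B\subseteq\ov{as}$ by \eqref{eq}, the line $\ov{as}$ is
universal. This proves Claim~\ref{c1}.

\begin{claim}\label{c2}
Some vertex $z$ of $G$ has no neighbour in $S$.
\end{claim}

Suppose not. Then, by \eqref{eq}, every vertex of $A\cup B$ is adjacent to all
of $S$. Fix $a\in A$ and let $H=G[S\cup\{a\}]$. Each line of $G$ generated by
two vertices of $H$ misses a vertex of $S$ or misses all of $A$:
\begin{itemize}
\item for $s\in S$, the line $\ov{as}$ misses the neighbours of $s$ in $S$, and
there is at least one;
\item for adjacent $s,s'\in S$, the line $\ov{ss'}$ misses all of $A$;
\item for distinct nonadjacent $s,s'\in S$, the line $\ov{ss'}$ contains
$A\cup B$ and is not universal, so it misses a vertex of $S$.
\end{itemize}
So none of these lines is a cross line, and none contains $V(H)$. By (L2), $H$
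is a connected distance-hereditary graph with no universal line, and
$2\le |V(H)|<n$. By minimality $H$ has at least $|S|+1$ lines. By (L2) again,
$G$ has at least $|S|+1$ lines that are not cross lines, a contradiction. This
proves Claim~\ref{c2}.

\medskip

The vertex $z$ lies in $B$ or in $S$. Put $S'=S-\{z\}$. In both cases the
vertices of $S'$ are all at the same distance from $z$, and this distance is at
least $2$. So for $s\in S'$, (L1) gives
\[
\ov{zs}\cap S'=\{s\},
\]
and these $|S'|$ lines are distinct. Each of them contains $A$, because for
$a\in A$ we have $[asz]$ if $z\in B$ and $[zas]$ if $z\in S$. None of them is a
cross line. This is clear if $|A|\ge2$. If $|A|=1$, then by Claim~\ref{c1} the
vertex $s$ has a neighbour in $S$; this neighbour is not $z$, so $\ov{zs}$
misses it.

By Claim~\ref{c1}, one of $A$ and $S$ contains an edge, and by (L1) the line
generated by this edge is disjoint from the other set. This line is new, since
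the cross lines and the lines $\ov{zs}$ meet both $A$ and $S$. Thus $G$ has at
least $|S'|+1$ lines that are not cross lines. It has at most $|S|$ such lines,
so $z\in S$.

Now Claim~\ref{c1}, applied with $s=z$, gives $|A|\ge2$. Also $|B|\ge 2$: if
$B=\{b\}$, then $b$ is adjacent to all of $S$, so $[azb]$ for $a\in A$ and
$[zbs]$ for $s\in S'$, and $\ov{bz}$ is universal. Hence $|A||B|\ge|A|+|B|$, and
the number of lines of $G$ is at least
\[
|A||B|+|S'|+1\ \ge\ |A|+|B|+|S|\ =\ n,
\]
a contradiction.
\end{proof}

We close by explaining why the lines $\ov{as}$ with $a\in A$ and $s\in S$ cannot
simply be added to the cross lines. Take the four sets $\{a,a'\}$, $\{s,s'\}$,
$\{c,c'\}$, $\{b\}$, join each completely to the next, and add the edges $aa'$
and $cc'$. Every induced path in this graph is a shortest path, so the graph is
distance-hereditary. It has no universal line: a line with a generator in
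$\{a,a',c,c'\}$ misses a vertex by (L1), and $s,s',b$ are pairwise at distance
two. The sets $A=\{a,a'\}$, $S=\{s,s'\}$ and $B=\{c,c',b\}$ satisfy \eqref{eq},
and yet $\ov{as}=\ov{ab}=V(G)-\{a'\}$.

The same example shows that Lemma~2.2 in the December 2013 arXiv version of
\cite{AK} needs a further hypothesis. That lemma would deduce from
$\ov{as}=\ov{ab}$ that $[sab]$ holds or that $\ov{sb}$ is universal, and neither
is the case here. Lemma~\ref{lem:cross} avoids the difficulty by comparing
$\ov{ab}$ and $\ov{ac}$ only when both $b$ and $c$ lie in $B$, where \eqref{end}
applies.

\end{document}
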